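\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Small Overlap Monoids: A Short Proof]{Small Overlap Monoids: A Short Proof that the Word Problem is Deterministic Rational}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Kambites' theorem that the word
problem of a finite $C(4)$ monoid or semigroup presentation, and also its
reverse, is accepted by a deterministic 2-tape automaton which can be computed
from the presentation. An induction on the length of derivations leads to a
description of the words equivalent to one which begins with a relation word.
This yields three reduction rules, which a finite automaton can apply directly.
Presentations with repeated relation words are covered at no extra cost.
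\end{abstract}

\maketitle

\section{Introduction}

The small overlap conditions $C(m)$ restrict the extent to which the defining
words of a monoid can share factors. They are due to Remmers
\cite{Remmers71,Remmers80}, who used semigroup diagrams to solve the word
problem under the condition $C(3)$. Under $C(4)$, Kambites gave a linear time
solution \cite{K1}, and then proved that the word problem is an effectively
computable deterministic rational relation \cite[Theorem~2]{K2}. He later
extended both results to presentations with repeated relation words \cite{K3}.
Mitchell and Tsalakou \cite{MT} have built a practical normal form algorithm on
the same foundations.

The only proof of deterministic rationality known to us is that of
\cite{K1,K2}, as adapted in \cite{K3}. It develops a theory of overlap prefixes
and clean overlap prefixes, deduces a series of weak cancellation properties,
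and obtains a six-case characterisation of equivalence. This is refined to keep
track of possible prefixes and made into a recursive algorithm. The algorithm is
implemented on a prefix-rewriting automaton with eleven types of edge, which is
converted to a transducer and finally to a deterministic 2-tape automaton.

Here we give a direct proof, using no outside result except the subset
construction for finite automata. There are three simplifications. First, one
short induction (Lemma~\ref{lem_rewrite}) replaces the theory of overlap
prefixes. Second, a single description of an equivalence class
(Proposition~\ref{prop_class}) replaces the weak cancellation properties.
Third, the words with a given piece as a possible prefix are seen at once to
form a regular language (Lemma~\ref{lem_regular}), so conditions on possible
prefixes can be checked in the background and play no part in the case analysis.
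Three rules remain, and no intermediate model of computation is needed.

Several ingredients come from Kambites' work. Our heads are his words $X_RY_R$,
and the argument for Lemma~\ref{lem_unique} occurs in the proof of
\cite[Proposition~5]{K1}. Lemma~\ref{lem_rewrite} takes over the role of
\cite[Lemma~2]{K1}. Our rules condense \cite[Lemma~3]{K1} and the algorithm based
on it; in particular, the look-ahead in rule (A) and the use of a common suffix
and a possible prefix in rule (B) are his. Storing a bounded part of each word
in the finite control is the method of \cite{K2}.

Four sections follow. Section~\ref{sec_prelim} fixes the definitions.
Section~\ref{sec_heads} contains the combinatorics of equivalence classes, and
Section~\ref{sec_automata} derives the rules and proves the theorem.
Section~\ref{sec_consequences} comments on its consequences and its hypothesis.

\section{Preliminaries}\label{sec_prelim}

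Fix a finite monoid presentation $\langle A \mid \mathcal{R} \rangle$, and write
$\epsilon$ for the empty word. A \textit{relation word} is a side of a relation
in $\mathcal{R}$; the letters $R$, $S$ and $T$ always denote relation words. A
\textit{rewrite} replaces an occurrence of one side of a relation by the other
side, and a \textit{derivation} is a finite sequence of rewrites. We write
$u \equiv v$ if some derivation takes $u$ to $v$, and $[u]$ for the set of words
equivalent to $u$ in this sense. We write $\sim$ for the equivalence relation on
the set of relation words generated by $\mathcal{R}$, so that $R \sim S$ implies
$R \equiv S$.

A word is a \textit{piece} if it is empty, or occurs in two distinct relation
words, or occurs at two distinct positions in one relation word. Factors of
pieces are pieces. The presentation satisfies $C(m)$ if no relation word is a
product of fewer than $m$ pieces. This is Remmers' definition, called weak
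$C(m)$ in \cite{K3}. In \cite{K1,K2} a repeated relation word also counts as a
piece, so the condition used there implies ours. Until
Section~\ref{sec_consequences} we assume $C(4)$.

Let $Z_R$ be the longest suffix of $R$ which is a piece, and write
$$R = H_R Z_R.$$
We call $H_R$ the \textit{head} of $R$. By $C(4)$, a head is not a product of two
pieces. In particular it is not a piece, so it is non-empty and is not a prefix
of any piece. Since no relation word is empty, $[\epsilon] = \{\epsilon\}$.

For a piece $p$, let
$$L_p = \{ u \in A^* \mid u \equiv pw \text{ for some } w \in A^* \}.$$
In the language of \cite{K1}, these are the words having $p$ as a
\textit{possible prefix}.

A \textit{deterministic 2-tape automaton} has finitely many states, each
assigned to one of two tapes, together with an initial state, a set of terminal
states and a partial transition function. On input $(u,v)$ the tapes hold $u\$$
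and $v\$$, where $\$$ is an end-marker. At each step the automaton reads the next
symbol of the tape assigned to its state, and changes state accordingly. It
accepts if it reads both tapes completely and finishes in a terminal state. A
relation accepted by such an automaton is \textit{deterministic rational}. A
relation is \textit{reverse deterministic rational} if its \textit{reverse},
obtained by writing both words of each pair backwards, is deterministic rational.

\section{Heads and Equivalence Classes}\label{sec_heads}

In this section we study how rewriting affects the beginning of a word. Our
first lemma is the only place where $C(3)$ would not suffice.

\begin{lemma}\label{lem_unique}
For each word $t$ there is at most one pair $(x,R)$, with $x$ a piece, such that
$xt$ begins with $H_R$. In particular, a word begins with the head of at most one
relation word.
\end{lemma}
\begin{proof}
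Let $(x,R)$ and $(y,S)$ be such pairs. Then $H_R = xh$ and $H_S = yg$, where $h$
and $g$ are prefixes of $t$ and are not pieces. We may suppose that $h$ is a
prefix of $g$. Now $h$ occurs in $R$ after the prefix $x$, and in $S$ after the
prefix $y$. As $h$ is not a piece, $R = S$ and $x = y$.
\end{proof}

\begin{lemma}\label{lem_rewrite}
Suppose $s \equiv Z_R t$. Then no occurrence of a relation word in $H_R s$ starts
at a letter of $H_R$, except possibly $R$ itself as a prefix. Hence a rewrite of
$H_R s$ either takes place within $s$, or replaces a prefix $R$ by some
$S \sim R$.
\end{lemma}
\begin{proof}
We use induction on the length $n$ of a derivation from $s$ to $Z_R t$, for all
$R$, $s$ and $t$ simultaneously. Suppose there is a forbidden occurrence, so that
$H_R = \alpha x$ and $xs = Sw$, with $x \neq \epsilon$ and
$(R,\alpha) \neq (S,\epsilon)$. Since $R = \alpha x Z_R$,
\begin{equation}\label{eq_common}
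\text{every common prefix of $xZ_R$ and $S$ is a piece.}
\end{equation}
Both $x$ and $H_S$ are prefixes of $xs$, and by \eqref{eq_common} the shorter of
them is a piece. Thus $H_S = xh$ for some word $h$, and $s = hZ_S w$.

We claim that the first $i$ rewrites of the derivation take place to the right of
$h$, for every $i \leq n$. Suppose this holds for some $i < n$. The word reached
is then $hr$, where $r$ is obtained from $Z_S w$ by $i$ rewrites. Rewrites are
reversible, so the inductive hypothesis applies to $H_S r = xhr$. As
$x \neq \epsilon$, it shows that no relation word in $hr$ starts at a letter of
$h$. So the next rewrite also takes place to the right of $h$, proving the claim.

It follows that $Z_R t$ begins with $h$. Thus $xZ_R$ and $H_S$ are both prefixes
of $xZ_R t$, and by \eqref{eq_common} the shorter of them is a piece. But $H_S$
is a head, and $xZ_R$ is a suffix of $R$ longer than $Z_R$, so neither is a piece.
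\end{proof}

Call a word \textit{live} if it is equivalent to a word beginning with a relation
word. If $a$ is a letter and $aw$ is not live, then no derivation from $aw$ ever
touches the first letter. Therefore
\begin{equation}\label{eq_peel}
[aw] = a[w] \quad \text{whenever $aw$ is not live.}
\end{equation}

\begin{corollary}\label{cor_live}
If $u \equiv Rt$ then $u \in H_S L_{Z_S}$ for some $S \sim R$. Consequently every
live word begins with a head, and for each word $t$ there is at most one piece
$x$ such that $xt$ is live.
\end{corollary}
\begin{proof}
The union of the sets $H_S L_{Z_S}$ for $S \sim R$ contains $Rt$, and is closed
under rewrites by Lemma~\ref{lem_rewrite}. The last assertion follows by
Lemma~\ref{lem_unique}.
\end{proof}

We can now describe the class of a live word.

\begin{proposition}\label{prop_class}
Fix $R$ and a word $t$. If some $Z_T$ with $T \sim R$ has a suffix $x$ such that
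$xt$ is live, let $x$ be this unique word; otherwise let $x = \epsilon$. Suppose
$H_S s \equiv Rt$, where $S \sim R$.
\begin{itemize}
\item[(i)] If $x$ is a suffix of $Z_S$, say $Z_S = zx$, then $s \in z[xt]$.
\item[(ii)] If not, then $s = Z_S t'$ for some $t'$ with $xt' \equiv xt$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $N = \{ t' \mid xt' \equiv xt \}$, and take $t' \in N$ and $T \sim R$. If
$y \neq x$ is a suffix of $Z_T$ then $yt'$ is not live. Indeed, if $xt$ is live
then so is $xt'$, and Corollary~\ref{cor_live} applies; otherwise $x = \epsilon$,
and $yt' \equiv yt$ is not live by the choice of $x$. Removing letters one at a
time by \eqref{eq_peel}, we obtain
\begin{equation}\label{eq_class}
[Z_T t'] =
\begin{cases}
z[xt] & \text{if } Z_T = zx, \\
Z_T[t'] & \text{if $x$ is not a suffix of $Z_T$.}
\end{cases}
\end{equation}
In either case, $Z_T t'' \equiv Z_T t'$ implies $t'' \in N$. By
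Lemma~\ref{lem_rewrite}, therefore, the union of the sets $H_T[Z_T t']$ for
$T \sim R$ and $t' \in N$ is closed under rewrites. It contains $Rt$, and hence
also $H_S s$. By Lemma~\ref{lem_unique} we have $s \in [Z_S t']$ for some
$t' \in N$, and \eqref{eq_class} gives the result.
\end{proof}

We need two further consequences of \eqref{eq_peel}.

\begin{lemma}\label{lem_distinct}
If $u \equiv v$, where $u$ begins with $H_R$, $v$ begins with $H_S$ and
$R \neq S$, then $u$ is live.
\end{lemma}
\begin{proof}
The longest common prefix $c$ of $H_R$ and $H_S$ is a piece, and so is shorter
than both. Write $u = caw$ with $a$ a letter; then $v$ does not begin with $ca$.
By Lemma~\ref{lem_unique}, no word $yaw$ with $y$ a proper suffix of $c$ begins
with a head, so none of these words is live. If $u$ were not live either,
\eqref{eq_peel} would give $[u] = ca[w]$, which does not contain $v$.
\end{proof}

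\begin{lemma}\label{lem_regular}
The languages $L_p$ are regular, and finite automata for them can be computed
from the presentation.
\end{lemma}
\begin{proof}
Clearly $L_\epsilon = A^*$. For a piece $p = aq$ with $a$ a letter, we claim that
$$L_p \ = \ aL_q \ \cup \ \bigcup_R H_R L_{Z_R},$$
where $R$ ranges over the relation words such that some $S \sim R$ begins with
$p$. The right side is contained in the left, since each word in $H_R L_{Z_R}$ is
equivalent to some $Rt$, and hence to $St$. Conversely, let $u \equiv pw$. If $u$
is not live then $u \in a[qw] \subseteq aL_q$ by \eqref{eq_peel}. If $u$ is live
then, by Corollary~\ref{cor_live}, $u \in H_R L_{Z_R}$ and $pw$ begins with $H_S$
for some $R \sim S$. As $H_S$ is not a prefix of the piece $p$, it begins with
$p$. This proves the claim.

Take the pieces as states, with $\epsilon$ the only terminal state and a loop at
$\epsilon$ for each letter. For $p = aq$, add an edge labelled $a$ from $p$ to
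$q$, and an edge labelled $H_R$ from $p$ to $Z_R$ for each $R$ as above. All
labels are non-empty, so induction on word length shows that this
non-deterministic automaton accepts $L_p$ when started at $p$.
\end{proof}

\section{Automata for the Word Problem}\label{sec_automata}

We first state the rules which the automaton will follow. By
Lemma~\ref{lem_unique}, the words $R$, $S$ and $y$ appearing in them are uniquely
determined.

\begin{proposition}\label{prop_rules}
Let $u$ and $v$ be non-empty words.
\begin{itemize}
\item[(A)] Suppose $u = Rt$ and $v = St'$ with $R \sim S$. If some $Z_T$ with
$T \sim R$ has a suffix $y$ such that $yt$ begins with a head, let $y$ be this
word; otherwise let $y = \epsilon$. Then $u \equiv v$ if and only if
$yt \equiv yt'$.
\item[(B)] Suppose $u = H_R u'$ and $v = H_S v'$, where $R \sim S$, $R \neq S$
and $v$ does not begin with $S$. Write $Z_R = z_1 z$ and $Z_S = z_2 z$ with $z$
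as long as possible. Then $u \equiv v$ if and only if $u' = z_1 u''$ for a word
$u'' \in L_z$ such that $z_2 u'' \equiv v'$.
\item[(C)] Suppose \textup{(A)} does not apply, and \textup{(B)} applies to
neither $(u,v)$ nor $(v,u)$. Then $u \equiv v$ if and only if $u$ and $v$ have
the same first letter, and deleting it leaves equivalent words.
\end{itemize}
\end{proposition}
\begin{proof}
(A) The word $y$ is a suffix of some $T \sim R$, so $yt \equiv yt'$ implies
$u \equiv Tt \equiv Tt' \equiv v$. Conversely, if $u \equiv v$ then both cases of
Proposition~\ref{prop_class} give $xt' \equiv xt$, with $x$ as defined there.
Either $x = \epsilon$, or $xt$ is live and so begins with a head, in which case
$x = y$. Either way, $yt \equiv yt'$.

(B) If the condition holds, say with $u'' \equiv zw$, then
$$u \ \equiv \ H_R z_1 z w \ = \ Rw \ \equiv \ Sw \ = \ H_S z_2 z w
\ \equiv \ H_S z_2 u'' \ \equiv \ v.$$
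Conversely, suppose $u \equiv v$. By Lemma~\ref{lem_distinct} and
Corollary~\ref{cor_live} we have $u \equiv Rt$ for some $t$; if $u$ begins with
$R$, choose $t$ so that $u = Rt$. Apply Proposition~\ref{prop_class}. Since $v'$
does not begin with $Z_S$, case (i) holds for $v$, so $x$ is a suffix of $Z_S$ and
$v' \equiv Z_S t = z_2 zt$. It is therefore enough to show that
$u' \in z_1[zt]$. This is clear if $u = Rt$. Otherwise case (i) holds for $u$
too. Then $x$ is a common suffix of $Z_R$ and $Z_S$, so $z = ex$ for some word
$e$, and $u' \in z_1 e[xt] \subseteq z_1[zt]$.

(C) The condition is plainly sufficient. Suppose $u \equiv v$. If $u$ is not
live, the condition follows from \eqref{eq_peel}. If $u \equiv Rt$, then by
Corollary~\ref{cor_live} we have $u = H_S u'$ and $v = H_T v'$ with
$S \sim R \sim T$. Since (A) does not apply, $u$ does not begin with $S$ or $v$
does not begin with $T$. Since (B) applies in neither order, $S = T$. Thus one of
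$u'$ and $v'$ does not begin with $Z_S$, and we are in case (i) of
Proposition~\ref{prop_class}. This gives $u' \equiv v'$, and the condition follows
because $H_S$ is non-empty.
\end{proof}

\begin{theorem}[Kambites \cite{K2,K3}]\label{thm_main}
For every finite monoid presentation $\langle A \mid \mathcal{R} \rangle$
satisfying $C(4)$, the relation
$$\{ (u,v) \in A^* \times A^* \mid u \equiv v \}$$
is both deterministic rational and reverse deterministic rational. Deterministic
2-tape automata accepting it and its reverse can be computed from the
presentation.
\end{theorem}
\begin{proof}
Consider the following procedure on a pair of \textit{current words}, initially
the two input words. While both are non-empty, apply the first applicable rule
among (A), (B), (B) with the words exchanged, and (C). Reject if the rule demands
a prefix which is absent, namely $z_1$ in (B) or a common first letter in (C).
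Otherwise replace the current words by the pair which the rule provides, and in
case (B) \textit{record} the condition $u'' \in L_z$. Once a current word is
empty, accept if both are empty and all recorded conditions hold, and otherwise
reject. By Proposition~\ref{prop_rules}, the answer is correct provided the
procedure stops.

Let $k \geq 1$ bound the lengths of the relation words. The action taken in a
step depends only on the first $2k$ letters of each current word. On each word,
it either deletes the first letter, or replaces a prefix which begins with a head
and has length at most $k$ by a piece.

We maintain a factorisation $pw$ of each current word, in which $p$ is a piece
and the \textit{remainder} $w$ is a suffix of the corresponding input word.
Initially $p = \epsilon$. Deleting a letter shortens $p$, or shortens $w$ if $p$
is empty. A prefix beginning with a head is not a prefix of $p$, so it covers all
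of $p$ and at least one letter of $w$; the piece replacing it becomes the new
$p$. Thus the pair $(|w|,|p|)$ decreases lexicographically at every step, and the
procedure stops. Moreover, the word $u''$ in a recorded condition is precisely the
new remainder.

By Lemma~\ref{lem_regular} and the subset construction, we can compute a complete
deterministic finite automaton $D$ with, for each piece $z$, a state $d_z$ from
which it accepts $L_z$. The finite control of our 2-tape automaton stores, for
each tape,
\begin{itemize}
\item the piece $p$;
\item a buffer for the first $2k$ symbols of $w\$$, or all of them if there are
fewer; and
\item a set of states of $D$, initially empty.
\end{itemize}
The automaton fills the first buffer and then the second from the tapes, performs
a step of the procedure on the stored data, and repeats. Whenever a letter is
removed from a remainder, each state in the corresponding set is advanced by that
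letter. To record the condition that the new remainder lies in $L_z$, it adds
$d_z$ to the set. When both current words are empty, both end-markers have been
read, and the recorded conditions hold exactly if both sets consist of terminal
states of $D$. Acceptance is a move to a terminal state, and rejection is an
undefined transition.

The steps following the reading of one symbol, up to the next reading or the end
of the procedure, are finite in number and determined by the stored data. We
combine them with that reading into one transition. The result is a deterministic
2-tape automaton accepting the required relation, and its states and transitions
can be computed from the presentation.

Finally, writing every relation word backwards gives another $C(4)$ presentation,
in which two words are equivalent exactly if their reversals are equivalent in the
original one. Applying the construction to it gives an automaton for the reverse
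relation.
\end{proof}

\begin{corollary}\label{cor_semigroup}
Theorem~\ref{thm_main} also holds for finite $C(4)$ semigroup presentations, with
$A^+$ in place of $A^*$.
\end{corollary}
\begin{proof}
Derivations between non-empty words are the same whether the presentation is read
as one of a monoid or of a semigroup. So it suffices to make the automata reject
when either tape begins with $\$$.
\end{proof}

\section{Consequences}\label{sec_consequences}

The automaton of Theorem~\ref{thm_main} reads each input letter at most once, so
it solves the word problem in linear time, recovering the result of \cite{K1}. In
\cite[Section~5]{K2}, Kambites combines the theorem with earlier results on
semigroups and automata to show that $C(4)$ monoids have regular languages of
normal forms computable in linear time. He deduces that they are rational,
asynchronous automatic and word hyperbolic, satisfy Kleene's theorem, and have
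decidable rational subset membership problem. Those deductions use only the
statement of the theorem, and so can now be made without overlap prefixes or
prefix-rewriting automata.

Although our proof needs the full force of $C(4)$ only in Lemma~\ref{lem_unique},
the theorem fails under $C(3)$. The presentation
$\langle a,b,c \mid abc = cba \rangle$ satisfies $C(3)$, as noted in \cite{MT}. In
it the words $ab$ and $cb$ commute, while rewrites preserve the number of
occurrences of each letter. Hence a word in $\{ab,cb\}^*$ is equivalent to one in
$(abcb)^*$ exactly if it contains $a$ and $c$ equally often. These words do not
form a regular language. Since rational relations map regular languages to regular
languages \cite[Chapter~III]{Berstel79}, the word problem is not even rational.

\begin{thebibliography}{9}

\bibitem{Berstel79}
J.~Berstel.
\newblock {\em Transductions and Context-Free Languages}.
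\newblock Teubner, 1979.

\bibitem{K1}
M.~Kambites.
\newblock Small overlap monoids {I}: the word problem.
\newblock {\em J. Algebra}, 321, 2009.
\newblock Results are numbered as in {\tt arXiv:0712.0250}.

\bibitem{K2}
M.~Kambites.
\newblock Small overlap monoids {II}: automatic structures and normal forms.
\newblock {\em J. Algebra}, 321, 2009.
\newblock Results are numbered as in {\tt arXiv:0806.3891}.

\bibitem{K3}
M.~Kambites.
\newblock A note on the definition of small overlap monoids.
\newblock {\em Semigroup Forum}, 83, 2011.
\newblock {\tt arXiv:0910.4511}.

\bibitem{MT}
J.~D. Mitchell and M.~Tsalakou.
\newblock An explicit algorithm for normal forms in small overlap monoids.
\newblock {\tt arXiv:2105.12125}, 2021.

\bibitem{Remmers71}
J.~H. Remmers.
\newblock {\em Some algorithmic problems for semigroups: a geometric approach}.
\newblock PhD thesis, University of Michigan, 1971.

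\bibitem{Remmers80}
J.~H. Remmers.
\newblock On the geometry of semigroup presentations.
\newblock {\em Adv. in Math.}, 36(3):283--296, 1980.

\end{thebibliography}

\end{document}
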